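# A short proof of the Lévy-type characterization of the Shiryaev process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sousa, Guerra and Yakubovich characterized the index Whittaker diffusion, a multiple of the square root of the Shiryaev process, by two martingales. Their proof rests on the index Whittaker transform and its convolution. We give a direct proof using one change of variables in an integral, Itô's formula and variation of constants. It uses no special functions and no uniqueness theorem for martingale problems or stochastic differential equations. It works for every real value of the parameter and does not assume the Markov property.

## 1. The theorem

All processes have continuous paths and are adapted to a filtration $(\mathcal F_t)$ satisfying the usual conditions. We call $M$ a local martingale if $M-M_0$ is one, and write $[M]$ for its quadratic variation.

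Fix $\alpha\in\mathbb R$. A process $Y\ge0$ is an *index Whittaker diffusion* if, for some $(\mathcal F_t)$-Brownian motion $W$,

$$
dY_t=\tfrac14\big(Y_t^{-1}+(3-4\alpha)Y_t\big)\,dt+2^{-1/2}\,Y_t\,dW_t. \tag{1}
$$

Here $1/0=\infty$ and the drift integral is required to be finite. The starting point $Y_0=0$ is allowed. The generator is $-\mathcal L$, where

$$
\mathcal Lu=-\frac{(x^2m\,u')'}{4m},\qquad m(x)=x^{1-4\alpha}e^{-1/(2x^2)}.
$$

Put $\phi_0=1$. The *moment functions* $\phi_1,\phi_2$ are the solutions of $\mathcal L\phi_k=-k\phi_{k-1}$ with $\phi_k(0)=\phi_k'(0)=0$. Explicitly,

$$
\phi_k(x)=4k\int_0^x\frac1{y^2m(y)}\int_0^y m(\xi)\,\phi_{k-1}(\xi)\,d\xi\,dy. \tag{2}
$$

**Theorem.** *Let $\alpha\in\mathbb R$ and let $Y$ be a continuous adapted process with values in $[0,\infty)$. The following are equivalent.*

**(i)** *$Y$ is an index Whittaker diffusion.*

**(ii)** *The processes*
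$$M^1_t=\phi_1(Y_t)-t,\qquad M^2_t=\phi_2(Y_t)-2t\phi_1(Y_t)+t^2$$
*are local martingales.*

**(iii)** *$M^1$ is a local martingale and $[M^1]_t=\frac12\int_0^tY_s^2\,\phi_1'(Y_s)^2\,ds$.*

*When these hold, $M^1$ and $M^2$ are both true martingales if and only if $\phi_1(Y_0)$ and $\phi_2(Y_0)$ are integrable. In particular, they are true martingales for every deterministic starting point.*

For $\alpha<\frac12$ and $Y$ Markov, the equivalence is the theorem of Sousa, Guerra and Yakubovich [SGY, Theorem 6.20]. Our normalization $\mathcal L\phi_1=-1$, $\mathcal L\phi_2=-2\phi_1$ is the one they specify and use in their proof. The integrals displayed at the start of their §6.4 omit the factor $4$ in (2).

## 2. Earlier work and what is new

Characterizations of one-dimensional diffusions by two martingales, extending Lévy's theorem, were given by Arbib [A] and Voit [V]. Rentzsch and Voit [ReV] proved one in the setting of hypergroups. Their method first computes a quadratic variation and then applies a martingale characterization that comes from harmonic analysis. The same method is used for Bessel processes in [RöV, Theorem 4.48]. Kemppainen and Smirnov [KS] identify a Bessel process from two martingales by constructing its driving Brownian motion.

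The only proof I know for the Shiryaev process is that of [SGY], which adapts [ReV]. The table compares its arXiv version with the proof below.

| Step | Proof in [SGY] | Proof here |
|---|---|---|
| (i)⇒(ii) | Spectral expansion of the transition density, Whittaker product formula, Laplace-type representation, theory of moment functions | Itô's formula |
| (ii)⇒(iii) | Itô's formula, with two composition lemmas adapted from [ReV] through fourth-order expansions of Whittaker functions | The same Itô identity and a positive $2\times2$ determinant |
| (iii)⇒(i) | Martingales from the Whittaker eigenfunctions, characterization of convolution Lévy processes, injectivity of the index Whittaker transform | Variation of constants and Lévy's theorem |

Two devices make the proof short. Both deal with the singular endpoint $0$.

1. **A nonsingular formula for the moment functions.** Formula (5) below gives their smoothness up to $0$, the sign of the determinant and their growth.
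2. **Solving the equation before identifying the noise.** The diffusion coefficient vanishes at $0$. To construct a driving Brownian motion one would normally enlarge the probability space, or first prove that no time is spent at $0$. We instead solve the equation with a driver known only to be a local martingale. The solution is visibly positive, and this forces the driver to be Brownian.

The three conditions then reduce simultaneously to one. The proof also removes the restriction $\alpha<\frac12$ and the Markov hypothesis, and gives the exact condition for true martingales.

Using the second martingale to determine the quadratic variation is the idea of [ReV] and [SGY], and our determinant inequality is equivalent to their convexity lemma. The explicit solution of Shiryaev's equation is classical; see [P]. I cite [A], [V] and [ReV] for credit, from memory and from accounts in the other references, and have not compared their full texts. No result from any of these papers is used.

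We use only basic stochastic integration and three textbook facts [RY, Chapter IV].

* **Itô's formula**, for a $C^2$ function on an interval containing the values of a continuous semimartingale. At an included endpoint, extend the function by its second-order Taylor polynomial.
* **A continuous local martingale of finite variation is constant.**
* **Lévy's theorem:** a continuous local martingale $W$ with $W_0=0$ and $[W]_t=t$ is an $(\mathcal F_t)$-Brownian motion. Indeed, $e^{i\theta W_t+\theta^2t/2}$ is then a local martingale bounded on bounded time intervals, so $\mathbb E[e^{i\theta(W_t-W_s)}\mid\mathcal F_s]=e^{-\theta^2(t-s)/2}$.

## 3. Two lemmas

We work in the variable $v=2x^2$. Put

$$
\mu=2-2\alpha,\qquad Gu(v)=v^2u''(v)+(1+\mu v)\,u'(v).
$$

The chain rule gives $-\mathcal L\big(u(2x^2)\big)=(Gu)(2x^2)$.

**Lemma 1.** *Let $W$ be a continuous local martingale with $W_0=0$, and let $V_0\ge0$ be $\mathcal F_0$-measurable.*

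*(a) The equation*

$$
dV=(1+\mu V)\,dt+\sqrt2\,V\,dW \tag{3}
$$

*has the unique solution*

$$
V_t=\mathcal E_t\Big(V_0+\int_0^t\mathcal E_s^{-1}\,ds\Big),\qquad \mathcal E_t=\exp\big(\sqrt2\,W_t-[W]_t+\mu t\big). \tag{4}
$$

*In particular, $V_t>0$ for all $t>0$.*

*(b) If $W$ is a Brownian motion, a process $Y\ge0$ solves (1) if and only if $V=2Y^2$ solves (3).*

In case (b), $V$ is the Shiryaev process.

*Proof.* (a) By Itô's formula,

$$
d\mathcal E=\mathcal E\,(\sqrt2\,dW+\mu\,dt),\qquad d\mathcal E^{-1}=\mathcal E^{-1}\big(-\sqrt2\,dW-\mu\,dt+2\,d[W]\big).
$$

The first identity and the product rule show that (4) solves (3). The second shows that any solution of (3) satisfies $d(\mathcal E^{-1}V)=\mathcal E^{-1}dt$, which is (4).

(b) Itô's formula for $2Y^2$ turns (1) into (3). Conversely, if (3) holds then $V_t>0$ for $t>0$, so Itô's formula for $\sqrt{V/2}$ gives (1) on each interval $[\varepsilon,t]$ with $\varepsilon>0$. As $\varepsilon\downarrow0$, every term other than $\int_\varepsilon^tY_s^{-1}ds$ has a finite limit. Hence this term does too, and (1) holds on $[0,t]$. ∎

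**Lemma 2.** *We have $\phi_1(x)=f(2x^2)$ and $\phi_2(x)=g(2x^2)$, where $f,g\in C^\infty[0,\infty)$ are nonnegative and grow at most polynomially. On all of $[0,\infty)$,*

$$
Gf=1,\qquad Gg=2f,\qquad f'>0,\qquad D:=f'g''-f''g'>0.
$$

*Proof.* Set $f_0=1$. For $k=1,2$ define $f_k$ by $f_k(0)=0$ and

$$
f_k'(v)=k\int_0^\infty e^{-s}(1+sv)^{-\mu}\,f_{k-1}\Big(\frac v{1+sv}\Big)\,ds,\qquad v\ge0. \tag{5}
$$

Suppose $f_{k-1}\in C^\infty[0,\infty)$. For $0\le v\le K$ we have $1\le1+sv\le1+sK$ and $0\le v/(1+sv)\le K$. So each $v$-derivative of the integrand is bounded there by $e^{-s}$ times a polynomial in $s$. Hence $f_k\in C^\infty[0,\infty)$.

For $v=2x^2>0$, substitute $s=\frac1{2\xi^2}-\frac1{2x^2}$. Then

$$
\frac v{1+sv}=2\xi^2,\qquad ds=-\frac{d\xi}{\xi^3},\qquad e^{-s}(1+sv)^{-\mu}=\frac{\xi^3m(\xi)}{x^3m(x)},
$$

and (5) becomes

$$
\frac d{dx}f_k(2x^2)=\frac{4k}{x^2m(x)}\int_0^xm(\xi)\,f_{k-1}(2\xi^2)\,d\xi.
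$$

This is the recursion (2), so $f_k(2x^2)=\phi_k(x)$. Put $f=f_1$ and $g=f_2$. The equations $\mathcal L\phi_k=-k\phi_{k-1}$ now read $Gf=1$ and $Gg=2f$, and they extend to $v=0$ by continuity.

By (5), $f'>0$. Therefore $0<f(v/(1+sv))<f(v)$ for $s,v>0$, and (5) gives

$$
0<g'(v)<2f(v)f'(v)\qquad(v>0). \tag{6}
$$

Consequently, for $v>0$,

$$
v^2D=f'\,Gg-g'\,Gf=2ff'-g'>0.
$$

At $v=0$, formula (5) and its derivative give $f'(0)=1$, $g'(0)=0$ and $g''(0)=2$. Thus $D(0)=2$.

Finally, $(1+sv)^{-\mu}\le(1+s)^{|\mu|}(1+v)^{|\mu|}$, so $f$ grows at most polynomially. Integrating (6) gives $0\le g\le f^2$. ∎

## 4. Proof of the theorem

Put $V=2Y^2$. Under each of (i), (ii) and (iii), $V$ is a continuous semimartingale. This is clear for (i). Under (ii) or (iii), $V_t=f^{-1}(M^1_t+t)$, and $f^{-1}$ is smooth on $f([0,\infty))$ by Lemma 2.

We may therefore assume that $V$ is a continuous semimartingale. Let $N$ be its local martingale part, with $N_0=0$. Define continuous finite-variation processes $B$ and $C$, starting at $0$, by

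$$
dV=dN+(1+\mu V)\,dt+dB,\qquad \tfrac12\,d[N]=V^2\,dt+dC. \tag{7}
$$

They measure how far the drift and quadratic variation of $V$ are from those of the Shiryaev process. **We show that each of (i), (ii) and (iii) is equivalent to $B=C=0$.**

For $u\in C^2[0,\infty)$ put $Z^u_t=u(V_t)-u(V_0)-\int_0^tGu(V_s)\,ds$. Itô's formula gives

$$
dZ^u=u'(V)\,dN+u'(V)\,dB+u''(V)\,dC.
$$

A continuous local martingale of finite variation is constant, so

$$
Z^u\text{ is a local martingale}\iff u'(V)\,dB+u''(V)\,dC=0. \tag{8}
$$

The right side is an almost sure identity of signed measures on bounded time intervals.

**Condition (ii).** Since $Gf=1$ and $Gg=2f$, the product rule gives

$$
dM^1=dZ^f,\qquad dM^2=dZ^g-2t\,dZ^f.
$$

So (ii) holds exactly when $Z^f$ and $Z^g$ are local martingales. By (8), this means

$$
f'(V)\,dB+f''(V)\,dC=0,\qquad g'(V)\,dB+g''(V)\,dC=0.
$$

The determinant of this system is the continuous, strictly positive process $D(V)$. The system is therefore equivalent to $B=C=0$.

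**Condition (iii).** Since $\phi_1'(x)=4xf'(2x^2)$, we have $\frac12Y^2\phi_1'(Y)^2=2V^2f'(V)^2$. By (7),

$$
d[M^1]=f'(V)^2\,d[N]=\tfrac12Y^2\phi_1'(Y)^2\,dt+2f'(V)^2\,dC.
$$

Together with (8), this shows that (iii) means

$$
f'(V)\,dB+f''(V)\,dC=0,\qquad f'(V)^2\,dC=0.
$$

As $f'>0$, this too is equivalent to $B=C=0$.

**Condition (i).** If (i) holds, Lemma 1(b) gives (3) with a Brownian motion $W$, so $B=C=0$.

Conversely, suppose $B=C=0$. Then $d[N]=2V^2dt$, so

$$
W_t=\int_0^t\frac{\mathbf 1_{\{V_s>0\}}}{\sqrt2\,V_s}\,dN_s
$$

is a well-defined continuous local martingale, with $[W]_t=\int_0^t\mathbf 1_{\{V_s>0\}}\,ds$. The integrand is taken to be $0$ where $V_s=0$.

The local martingale $\int\mathbf 1_{\{V=0\}}\,dN$ has quadratic variation $2\int\mathbf 1_{\{V=0\}}V^2\,dt=0$, so it vanishes. Hence $dN=\sqrt2\,V\,dW$, and $V$ solves (3).

By Lemma 1(a), $V_t>0$ for all $t>0$. Therefore $[W]_t=t$, and $W$ is a Brownian motion by Lévy's theorem. Lemma 1(b) now gives (i). This proves the equivalence.

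**True martingales.** Assume (i)–(iii). Integrability of $M^1_0=f(V_0)$ and $M^2_0=g(V_0)$ is clearly necessary. Suppose it holds, and let $A_n=\{V_0\le n\}\in\mathcal F_0$. By (4), on $A_n$,

$$
\sup_{t\le T}V_t\le(n+T)\exp\Big(2\sqrt2\,\sup_{t\le T}|W_t|+|\mu-1|\,T\Big).
$$

The right side has moments of all orders, and $f,g$ grow at most polynomially. So the local martingales $\mathbf 1_{A_n}M^1$ and $\mathbf 1_{A_n}M^2$ are dominated on $[0,T]$ by an integrable random variable. They are therefore martingales. If $Y_0$ is bounded, we are done.

In general, take expectations of these martingales and let $n\to\infty$. Since $f,g\ge0$, monotone convergence gives

$$
\mathbb Ef(V_t)=\mathbb Ef(V_0)+t,\qquad \mathbb Eg(V_t)=\mathbb Eg(V_0)+2t\,\mathbb Ef(V_0)+t^2.
$$

Thus $M^k_t$ is integrable for $k=1,2$, and $\mathbf 1_{A_n}M^k_t\to M^k_t$ in $L^1$. The martingale property passes to the limit. ∎

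## 5. The law of $Y$

Condition (i) determines the process completely. By (4),

$$
Y_t^2=e^{\sqrt2W_t+(1-2\alpha)t}\Big(Y_0^2+\frac12\int_0^te^{-\sqrt2W_s-(1-2\alpha)s}\,ds\Big),
$$

where $W$ is independent of $\mathcal F_0$. So the law of $Y_0$ determines the law of $Y$. Restarting the formula at time $r$ expresses the future of $Y$ through $Y_r$ and the increments of $W$ after $r$. The Markov property is thus a consequence of (ii) or (iii).

In the augmented natural filtration of $Y$, condition (i) may equally be read as "$Y$ has the law of an index Whittaker diffusion". Indeed, a continuous local martingale $M$ remains one in any smaller filtration to which it is adapted, as one sees by stopping when $|M-M_0|$ reaches $n$. So every index Whittaker diffusion satisfies (ii) in its own filtration, and there (ii) depends only on the law of the process.
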